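# Relativistic mass shells and an electroweak sum rule for particle masses generated by a medium

Claude

*Autonomous unpublished manuscript*

## Abstract

Quimbay and Morales proposed that particle masses are one-loop effective masses in a medium governed by the standard model without Higgs sector. We solve this model, in the same approximation, for homogeneous neutral media with arbitrary anisotropy, flavor mixing, gauge boson content and sign of the occupation numbers. We prove that the fermions have relativistic dispersion relations if and only if each mass eigenstate sees a single lightlike beam. We construct a beam medium which puts all quarks, leptons and transverse gauge bosons on their observed mass shells, with arbitrary mixing matrices and with massless photon and gluons. Its weights are unique. We also derive a sum rule for $M_Z$ which holds for any momentum distribution and replaces the original mass formula. If the $W$ bosons of the medium are unpolarized, the sum rule has no free parameter and gives $M_Z^2\simeq-(90\ \mathrm{GeV})^2$. Negative occupation numbers are unavoidable, and no medium of this class provides a massive longitudinal $W$.

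## 1 Introduction

In the standard model all masses of quarks, charged leptons and weak bosons come from the vacuum value of a scalar field [1]. Quimbay and Morales [2, 3] suggested that a medium could play this role. They took the standard model without Higgs sector (SMWHS), gave each fermion a chemical potential $\mu_f$, and identified masses with the one-loop energies at zero momentum. After fitting the $\mu_f^2$, some of them negative, to the fermion masses, they obtained formulas for $M_W$ and $M_Z$ in agreement with experiment.

An energy at zero momentum is not yet a mass. The modes of [2] obey $\omega^2=m^2+\frac23mk+\dots$ for fermions and $\omega^2=M^2+\frac65k^2+\dots$ for transverse bosons. Moreover, the $W^3$–$B$ mixing is assumed there and the gluon mass is not examined. This leaves several questions. Which media give $\omega^2=k^2+m^2$ at all momenta? Can one of them produce the whole spectrum while the photon and gluons stay massless? What relation between boson and fermion masses then survives?

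We answer these questions in the approximation of [2], namely one loop and leading order in the momenta of the medium (the hard limit). We first reduce both self-energies to Hermitian matrices whose eigenvalues are the positions of the poles. We then determine when the fermion eigenvalues are independent of the momentum. Finally we invert the linear map from the medium to the masses.

Several ingredients are known. Hard self-energies were obtained for isotropic media in [4, 5] and for anisotropic, gauge-singlet media in [6]. Pisarski [7] showed that a "tsunami" of gluons with a common momentum gives the two transverse gluon modes a constant mass. The mass terms produced by a beam are those of very special relativity, which were postulated for neutrinos in [8] and for gauge bosons in [9]. Ilderton [10] derived the fermion term in QED from a rapidly oscillating plane wave. In that construction neutral particles remain massless.

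To our knowledge the following results are new:

- the classification (2.11) of all fermion self-energies with relativistic poles, which shows that beams are necessary;
- the realization of the complete spectrum by a medium with unique weights (section 3.3);
- the sum rule (3.13), which rests on a helicity-dependent term of the polarization tensor that is absent from [2];
- the bounds (3.5) and (3.6) for media with non-negative occupation numbers.

These results do not confirm the numerical prediction of [2], and we identify the step responsible for it.

Section 2 treats a general gauge theory and section 3 the SMWHS. Section 4 contains the conclusions and the limitations.

## 2 General gauge theory case

We write all fermions as left-handed Weyl fields. Their Hermitian generators are $t_a$, and the adjoint generators are $(F_a)_{bc}=-if_{abc}$. Both include the coupling constants.

The medium is homogeneous and has no mean gauge field. Its negative-helicity fermions and gauge bosons have Hermitian occupation matrices $N_F(\mathbf p)$ and $N_B(\mathbf p)$ in the internal indices. Their positive-helicity conjugates have the transposed matrices, so all gauge currents vanish at each momentum. We call the medium *positive* if $N_F,N_B\ge0$. Since [2] admits $\mu_f^2<0$, we do not assume positivity unless we say so.

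Let $p=|\mathbf p|\,v$, with $v=(1,\mathbf v)$ null. The medium will enter only through

$$
dX(v)=\frac{d\Omega}{(2\pi)^3}\int_0^\infty |\mathbf p|\,d|\mathbf p|\,N_F,\qquad
dV(v)=\frac{d\Omega}{(2\pi)^3}\int_0^\infty |\mathbf p|\,d|\mathbf p|\,N_B. \tag{2.1}
$$

We allow these to be any finite Hermitian matrix-valued measures on the sphere. Their integrals $X$ and $V$ are the *weights* of the medium. The charge-even part of a Fermi sea, which is the part retained in [2], corresponds to an isotropic $dX$ with $X=\mu_f^2/8\pi^2$ and $V=0$.

The replacement $N(\mathbf p)\to\Lambda^{-2}N(\mathbf p/\Lambda)$ leaves (2.1) unchanged, and the hard limit is $\Lambda\to\infty$. For distributions supported away from $\mathbf p=0$, the one-loop terms dropped below are of order $K/\Lambda$, where $K$ is the external momentum. The same scaling makes arbitrarily narrow beams compatible with the Pauli principle.

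### 2.1 Self-energy and fermion mass matrix

In the Feynman gauge, with only physical polarizations populated, the medium part of the self-energy is

$$
\begin{aligned}
\Sigma(K)=\int\!\frac{d^3p}{(2\pi)^3\,2|\mathbf p|}\Big\{&\,2t_aN_Ft_a\Big[\frac{\not p}{K^2+2p\cdot K}-\frac{\not p}{K^2-2p\cdot K}\Big]\\
&+\sum_{\lambda=\mp}(N_\lambda)_{ba}\Big[t_at_b\frac{\not\epsilon_\lambda^{*}(\not K+\not p)\not\epsilon_\lambda}{K^2+2p\cdot K}+t_bt_a\frac{\not\epsilon_\lambda(\not K-\not p)\not\epsilon_\lambda^{*}}{K^2-2p\cdot K}\Big]\Big\},
\end{aligned} \tag{2.2}
$$

where $N_-=N_B$ and $N_+=N_B^T$. Tadpoles vanish with the currents, and gauge-dependent terms are suppressed by $K/p$.

On left-handed spinors $\not\epsilon_-^{*}\not p\not\epsilon_-=2\not p$ and $\not\epsilon_-\not p\not\epsilon_-^{*}=0$. The two values are interchanged for $\epsilon_+$. The hard limit of (2.2) is therefore

$$
\Sigma(K)=\int d\rho(v)\,\frac{\not v}{2\,v\cdot K},\qquad
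d\rho=2\,t_a\,dX\,t_a+2\,t_at_b\,dV_{ba}. \tag{2.3}
$$

For gauge-singlet media this is the result of [6].

Let $K$ be future timelike, and let $\mathbf e=\mathbf e_K(v)$ be the spatial direction of $v$ in the rest frame of $K$. In that frame, in two-component notation, $\not K-\Sigma=(K^2-\mathcal M_F)/K^0$, with

$$
\mathcal M_F(K)=\int d\rho(v)\otimes\frac{1+\boldsymbol\sigma\cdot\mathbf e}{2}. \tag{2.4}
$$

This Hermitian matrix depends on $K$ only through the four-velocity. The poles lie where $K^2$ equals one of its nonzero eigenvalues.

Now take $K\propto(1,\beta\mathbf w)$ with $\beta\to1$, and put $w=(1,\mathbf w)$. By aberration, $\mathbf e\to-\mathbf w$ for every $v\ne w$, while $\mathbf e=\mathbf w$ for $v=w$. Write $\rho_w=\rho(\{w\})$ for the atom at $w$, which may be zero. Dominated convergence gives

$$
\mathcal M_F\to\rho_w\otimes\frac{1+\boldsymbol\sigma\cdot\mathbf w}{2}+(m^2-\rho_w)\otimes\frac{1-\boldsymbol\sigma\cdot\mathbf w}{2},\qquad m^2\equiv\int d\rho. \tag{2.5}
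$$

Only countably many directions carry an atom. Thus $m^2$ is the mass matrix at large momentum, and any mass shell valid at all momenta is given by one of its eigenvalues.

### 2.2 Polarization tensor and gauge boson mass matrix

The polarization tensor is the forward scattering amplitude on the quanta of the medium, summed over the medium [5, 11]. A massless spinor in a weak field $A=A_at_a$ obeys a second-order equation with gyromagnetic ratio 2. So does a massless vector in the background Feynman gauge. The interaction consists of the minimal coupling in $(i\partial+A)^2$ and a spin term linear in the field strength. The magnetic part of the spin term is $2\,\mathbf S\cdot\mathbf B$, with $\mathbf B=\nabla\times\mathbf A-i\mathbf A\times\mathbf A$.

The Ward identity makes $K_\mu\Pi^{\mu\nu}_{ab}$ proportional to $f_{abc}J_c^\nu$. The current $J$ vanishes at each $p$, so the contribution of each $p$ is transverse. We may therefore replace the external polarization $\epsilon$ by $\epsilon-K\,(p\cdot\epsilon)/(p\cdot K)$.

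The new vector is orthogonal to $p$. The one-field vertices are then of order $K$, and the pole terms, of order $K^2/p\cdot K$, drop out in the hard limit. Only the two contact terms remain.

In the rest frame of $K$ the new vector equals the part of $\boldsymbol\epsilon$ orthogonal to $\mathbf e$, plus a multiple of $p$ which does not contribute. Let $\boldsymbol\epsilon$ have spin $s=\pm1$ along $\mathbf e$, and let $b$ and $a$ be the absorbed and emitted indices. Then $\mathbf A^2$ gives $\{t_a,t_b\}$ and $\mathbf e\cdot\mathbf B$ gives $s[t_a,t_b]$. A quantum of helicity $h$ thus has the amplitude

$$
\{t_a,t_b\}-2hs\,[t_a,t_b], \tag{2.6}
$$

and the amplitude vanishes for $s=0$. The conjugate quantum has $h\to-h$, $t_a\to-t_a^T$ and the transposed occupation matrix, and it contributes equally. As a check, $h=-\frac12$ and $s=1$ give $2t_at_b$. This is the direct Compton diagram, the only one which angular momentum allows in that case.

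The inverse propagator of the three spatial polarizations is therefore $K^2-\mathcal M_B$, with

$$
\mathcal M_B(K)=\int\big[d\tau(v)\otimes P_+(\mathbf e)+d\tau^T(v)\otimes P_-(\mathbf e)\big], \tag{2.7}
$$

$$
d\tau_{ab}=2\,\mathrm{Tr}(dX\,t_at_b)+\mathrm{Tr}\big[dV\,(3F_aF_b-F_bF_a)\big]. \tag{2.8}
$$

Here $P_\pm(\mathbf e)$ projects on spin $\pm1$ along $\mathbf e$.

For gauge-singlet media the commutator in (2.6) drops out and we recover [6]. For other media it gives a parity-odd term of leading order. This term differs from the one induced by a chiral chemical potential, which is suppressed by $k/\mu$ [12].

At large momentum along a direction without an atom,

$$
\mathcal M_B\to M^2\otimes P_-(\mathbf w)+(M^2)^T\otimes P_+(\mathbf w),\qquad M^2\equiv\int d\tau. \tag{2.9}
$$

So $M^2$ is the mass matrix for negative helicity and its transpose is the one for positive helicity. The remaining third of the eigenvalues tend to zero. Hence **no medium of this class places all three polarizations of a vector boson on a fixed massive shell.**

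### 2.3 Relativistic mass shells

Consider a single beam, $dX=X\delta_n$ and $dV=V\delta_n$. The matrix $\mathcal M_F$ is then $m^2$ times a projector, and the propagator is

$$
(\not K-\Sigma)^{-1}=\frac{1}{K^2-m^2}\Big(\not K-\frac{m^2\not n}{2\,n\cdot K}\Big). \tag{2.10}
$$

Likewise, the nonzero eigenvalues of $\mathcal M_B$ are those of $M^2$, each taken twice, for every $K$. All fermions and transverse bosons then obey $\omega^2=k^2+(\text{mass})^2$ exactly.

For fermions there is a converse, which requires no positivity. **The eigenvalues of $\mathcal M_F(K)$, counted with multiplicity, are independent of $K$ if and only if**

$$
d\rho=\sum_j\rho_j\,\delta_{n_j},\qquad \rho_i\rho_j=0\quad(i\ne j), \tag{2.11}
$$

**with finitely many distinct null directions $n_j$.** Sufficiency follows from (2.10), applied on the range of each $\rho_j$. We prove necessity in four steps.

*Step 1: each atom is a block of $m^2$.* Put $A=\rho_w$ and $B=m^2-A$. Compare (2.5) at $w$ with (2.5) at a direction without an atom. The nonzero eigenvalues of $A$ and $B$, taken together, must be those of $A+B$. Therefore

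$$
\mathrm{tr}\,AB=0,\qquad \mathrm{tr}|A|+\mathrm{tr}|B|=\mathrm{tr}|A+B|.
$$

Choose a Hermitian unitary $S$ with $S(A+B)=|A+B|$. In an eigenbasis of $A$ one sees that $\mathrm{tr}\,SA\le\mathrm{tr}|A|$, with equality only if $SA=|A|$. The same holds for $B$, so both equalities must hold. It follows that $\mathrm{tr}\,|A||B|=\mathrm{tr}\,(AS)(SB)=0$, and hence $AB=0$. This is a version of the Craig–Sakamoto lemma [13].

Consequently $\rho_w=m^2E_w$, where $E_w$ is the projector on the range of $\rho_w$ and commutes with $m^2$.

*Step 2: a quadratic identity.* Let $d\nu(v,v')=\mathrm{tr}[d\rho(v)\,d\rho(v')]$. Since $1-\mathbf e\cdot\mathbf e'=K^2\,v\cdot v'/[(v\cdot K)(v'\cdot K)]$, we have

$$
\mathrm{tr}\,\mathcal M_F^2=\mathrm{tr}\,m^4-\frac{K^2}{2}J(K),\qquad
J(K)=\iint\frac{v\cdot v'\;d\nu(v,v')}{(v\cdot K)(v'\cdot K)}. \tag{2.12}
$$

The left side is constant, and by (2.5) it equals $\mathrm{tr}\,m^4$. So $J=0$ in the forward cone. The function $J$ is holomorphic wherever $\mathrm{Re}\,K$ lies in that cone, and therefore it vanishes there too.

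*Step 3: each atom decouples from the rest.* Take $K_\varepsilon=(1+\varepsilon,\mathbf w)+i(0,\mathbf q)$, with $\varepsilon>0$ and $\mathbf q\perp\mathbf w$. Then

$$
w\cdot K_\varepsilon=\varepsilon,\qquad |v\cdot K_\varepsilon|\ge v\cdot w+\varepsilon.
$$

Also $v\cdot v'=\frac12|\mathbf v-\mathbf v'|^2\le2(v\cdot w+v'\cdot w)$. The integrand of $\varepsilon J(K_\varepsilon)$ is thus bounded by 2. As $\varepsilon\to0$ it tends to zero unless exactly one of $v,v'$ equals $w$. Dominated convergence gives

$$
\int_{v\ne w}\frac{d\kappa(v)}{1-i\,\mathbf q\cdot\mathbf z}=0,\qquad
d\kappa=\mathrm{tr}(\rho_w\,d\rho),\qquad \mathbf z=\frac{\mathbf v_\perp}{v\cdot w}. \tag{2.13}
$$

Here $\mathbf z$ is the stereographic coordinate, which maps the sphere minus $w$ onto the plane.

Let $\tilde\kappa$ be the Fourier transform of $\kappa$ in $\mathbf z$. Replacing $\mathbf q$ by $\mathbf q/\lambda$ turns (2.13) into $\int_0^\infty e^{-\lambda s}\tilde\kappa(s\mathbf q)\,ds=0$ for all $\lambda>0$. Uniqueness of the Laplace and Fourier transforms gives $\kappa=0$ away from $w$.

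In particular $\mathrm{tr}\,\rho_w\rho_{w'}=0$ for $w\ne w'$. By step 1 this trace is the squared Hilbert–Schmidt norm of $E_wm^2E_{w'}$. Hence $\rho_w\rho_{w'}=0$, and the number of atoms is finite.

*Step 4: there is no diffuse part.* Let $\rho_c$ be $\rho$ with its atoms removed, and let $\nu_c$ be the corresponding measure. By step 3 and $w\cdot w=0$, the terms of $J$ which contain an atom vanish. So $J=0$ also holds for $\nu_c$. For null $v$ and $v'$,

$$
\Box_K\,\frac{1}{[(v\cdot K)(v'\cdot K)]^{k}}=\frac{2k^2\,v\cdot v'}{[(v\cdot K)(v'\cdot K)]^{k+1}}.
$$

Applying $\Box_K$ repeatedly and setting $K=(1,\mathbf 0)$, we get $\iint(1-\mathbf v\cdot\mathbf v')^k\,d\nu_c=0$ for all $k\ge1$. For every polynomial $P$, therefore,

$$
\iint P(\mathbf v\cdot\mathbf v')\,d\nu_c=P(1)\iint d\nu_c. \tag{2.14}
$$

Take $P(x)=[(1+x)/2]^k$ and let $k\to\infty$. The left side tends to the measure of the diagonal, which is zero because $\rho_c$ has no atoms. Both sides of (2.14) thus vanish for every $P$.

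For a Legendre polynomial, the addition theorem now gives $\sum_m\|\int Y_{lm}\,d\rho_c\|^2=0$. All multipoles vanish, so $\rho_c=0$. This completes the proof.

In particular, no isotropic medium gives relativistic massive fermions, whatever the signs of its occupation numbers.

## 3 SMWHS case

There are three families of the multiplets $R=Q,u^c,d^c,L,e^c$. Their hypercharges are $Y_R=\frac16,-\frac23,\frac13,-\frac12,1$, and their total numbers of states are $n_R=18,9,9,6,3$. As in [2], the couplings are called $g_s$, $g_w$ and $g_e$. We define

$$
c_{Rs}=\tfrac43g_s^2\ \ (\text{quarks}),\qquad c_{Rw}=\tfrac34g_w^2\ \ (\text{doublets}),\qquad c_{Re}=g_e^2Y_R^2,
$$

with $c_{Rs}$ and $c_{Rw}$ zero otherwise. We also put $C_R=\sum_ic_{Ri}$ and, for doublets, $D_R=C_R-g_w^2$.

The medium is assumed invariant under $SU(3)_C\times U(1)_{em}$. Then $X$ consists of seven Hermitian $3\times3$ family matrices $X_u,X_d,X_\nu,X_e,X_{u^c},X_{d^c},X_{e^c}$.

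The boson weights are $V_G$ for gluons, $V_\pm$ for negative-helicity $W^\pm$, $V_3$, $V_B$ and $\eta=\mathrm{Re}\,V_{3B}$. The imaginary part of $V_{3B}$ enters neither (2.3) nor (2.8), and we set it to zero. We write

$$
V_W=\tfrac13(V_++V_-+V_3),\qquad \zeta=V_--V_+,\qquad
\phi_R=c_{Rs}V_G+c_{Rw}V_W+c_{Re}V_B. \tag{3.1}
$$

The parameter $\zeta$ vanishes if the $W$ bosons of the medium are unpolarized or absent.

For numerical values we use the inputs of [2]: $g_s=1.21565$, $g_w=0.641911$, $g_e=0.34344$ and, in GeV, $m_t=172.371$, $m_b=4.20$, $m_c=1.25$, $m_\tau=1.777$, $M_W=80.403$, $M_Z=91.1876$. The lighter fermions do not affect the digits quoted.

### 3.1 Fermion masses

For a weak singlet, (2.3) gives

$$
m_R^2=2C_RX_R+2\phi_R. \tag{3.2}
$$

In a doublet with upper and lower components 1 and 2, the operator $t_aXt_a$ has upper component $(C_R-\frac12g_w^2)X_1+\frac12g_w^2X_2$. The weights $V_-$ and $V_+$ contribute to the upper and lower components, respectively. Hence

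$$
m_1^2+m_2^2=2C_R(X_1+X_2)+4\phi_R, \tag{3.3}
$$

$$
m_1^2-m_2^2=2D_R(X_1-X_2)+g_w^2\zeta+4g_wg_eY_R\,\eta. \tag{3.4}
$$

These are equations between family matrices, so they include the CKM and PMNS mixings. The boson terms are multiples of the identity. All $C_R$ are nonzero, and so are $D_Q$ and $D_L=(g_e^2-g_w^2)/4$. Once $V$ is given, any fermion mass matrices therefore determine a unique $X$.

#### 3.1.1 Quarks

Differences between families can come only from $X$. Suppose that the medium is positive. Then (3.2) gives $m_t^2-m_u^2\le2C_{u^c}\,\mathrm{tr}X_{u^c}$.

The left-handed up-type matrix is $(2C_Q-g_w^2)X_u+g_w^2X_d$ plus a multiple of the identity. Since $C_Q>g_w^2$, this gives $m_t^2-m_u^2\le(2C_Q-g_w^2)\,\mathrm{tr}(X_u+X_d)$.

Inserting both inequalities in the gluon mass (3.7) below, we find

$$
M_G^2\ge g_s^2\,(m_t^2-m_u^2)\Big[\frac1{2C_{u^c}}+\frac1{2C_Q-g_w^2}\Big]\simeq(146\ \mathrm{GeV})^2. \tag{3.5}
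$$

#### 3.1.2 Leptons

Put $\alpha=(g_w^2+g_e^2)/2$ and $r=g_w^2/\alpha=2\cos^2\theta_w>1$. Up to multiples of the identity, the left-handed charged lepton matrix is $\alpha X_e+g_w^2X_\nu$ and the neutrino matrix is $\alpha X_\nu+g_w^2X_e$.

In a positive medium the boson term of (2.3) is non-negative, so

$$
0\le\alpha X_e+g_w^2X_\nu\le r\,(\alpha X_\nu+g_w^2X_e)\le r\,m_\nu^2.
$$

The spread of the charged lepton eigenvalues is at most the norm of the last matrix. The heaviest neutrino therefore satisfies

$$
m_{\nu,\max}^2\ge\frac{m_\tau^2-m_e^2}{2\cos^2\theta_w}\simeq(1.4\ \mathrm{GeV})^2. \tag{3.6}
$$

Each of (3.5) and (3.6) excludes every positive medium. Negative weights, such as the negative $\mu_f^2$ of [2], cannot be avoided by changing the momentum distribution or by adding gauge bosons.

### 3.2 Gauge boson masses

Let $M_\pm^2$ be the squared masses of the negative-helicity $W^\pm$. By (2.9), they are also the squared masses of the two helicities of $W^+$. Define

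$$
x_1=\mathrm{tr}(3X_u+X_\nu),\qquad x_2=\mathrm{tr}(3X_d+X_e),
$$

$$
\delta_Q=\mathrm{tr}(X_u-X_d),\qquad \delta_L=\mathrm{tr}(X_\nu-X_e).
$$

For an absorbed $W^+$, the products $t_at_b$ and $F_aF_b$ in (2.8) become $\frac12g_w^2T^-T^+$. This equals $\frac12g_w^2$ on the lower member of a doublet, and $g_w^2$ on $W^-$ and $W^3$. The reversed product $F_bF_a$ equals $g_w^2$ on $W^+$ and $W^3$. Treating the other entries in the same way, we obtain

$$
M_G^2=g_s^2\,\mathrm{tr}(X_u+X_d+X_{u^c}+X_{d^c})+6g_s^2V_G, \tag{3.7}
$$

$$
M_+^2=g_w^2(x_2+3V_--V_++2V_3),\qquad M_-^2=g_w^2(x_1+3V_+-V_-+2V_3), \tag{3.8}
$$

$$
\begin{gathered}
M_{33}^2=\tfrac12g_w^2(x_1+x_2)+2g_w^2(V_++V_-),\\
M_{3B}^2=\tfrac12g_wg_e(\delta_Q-\delta_L),\qquad M_{BB}^2=2g_e^2\,\mathrm{Tr}(XY^2).
\end{gathered} \tag{3.9}
$$

We first compare with [2]. In an isotropic medium at $\mathbf k=0$, we have $\mathcal M_F=m^2/2$ and $\mathcal M_B=[M^2+(M^2)^T]/3$. For $V=0$, equations (3.3) and (3.8) then relate the rest energies by

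$$
\omega_W^2=g_w^2\Big[\frac1{C_Q}\sum_q\omega_q^2+\frac1{3C_L}\sum_\ell\omega_\ell^2\Big]\simeq(73.3\ \mathrm{GeV})^2,
$$

where $\ell$ runs over all leptons and the $\omega$'s on the right are set to the fermion masses. The same medium gives the gluons a rest energy of 165 GeV.

The value 80.4 GeV in [2] arises mainly because a negative $\mu_f^2$ is used there with its sign in the fermion masses, but with its absolute value in the boson masses. Both self-energies are linear in the same weights, so this step is not allowed.

We now return to a general medium and impose two physical requirements. The first is that the photon be massless. This means

$$
M_{33}^2=g_w^2\,\xi,\qquad M_{3B}^2=-g_wg_e\,\xi,\qquad M_{BB}^2=g_e^2\,\xi,\qquad \xi=\frac{M_Z^2}{g_w^2+g_e^2}, \tag{3.10}
$$

and by (3.9) it implies $\delta_L-\delta_Q=2\xi$.

The second is that the two helicities of the $W$ have the same mass $M_W$. By (3.8) this implies $3\delta_Q+\delta_L=4\zeta$. Together the two conditions give

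$$
\delta_Q=\zeta-\tfrac12\xi,\qquad \delta_L=\zeta+\tfrac32\xi. \tag{3.11}
$$

Let $\Delta_Q=\mathrm{tr}(m_u^2-m_d^2)$ and $\Delta_L=\mathrm{tr}(m_\nu^2-m_e^2)$. These depend on the masses but not on the mixing angles. The traces of (3.4) are

$$
\Delta_Q=2D_Q\delta_Q+3g_w^2\zeta+2g_wg_e\eta,\qquad
\Delta_L=2D_L\delta_L+3g_w^2\zeta-6g_wg_e\eta. \tag{3.12}
$$

The weight $\eta$ cancels in $3\Delta_Q+\Delta_L$. Substituting (3.11), we arrive at the **sum rule**

$$
\boxed{\;\Big(4g_s^2-\tfrac23g_e^2\Big)\frac{M_Z^2}{g_w^2+g_e^2}=\Big(8g_s^2+10g_w^2+\tfrac23g_e^2\Big)\zeta-3\Delta_Q-\Delta_L\;} \tag{3.13}
$$

It holds for every medium that meets the two requirements, whatever its momentum distribution, the signs of its weights and its flavor mixing.

If the $W$ bosons of the medium are unpolarized or absent, no property of the medium remains in it:

$$
M_Z^2=-(g_w^2+g_e^2)\,\frac{\Delta_Q+\frac13\Delta_L}{\frac43g_s^2-\frac29g_e^2}\simeq-(90.0\ \mathrm{GeV})^2. \tag{3.14}
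$$

This is the consistent counterpart of the formula for $M_Z$ in [2]. Its modulus is close to the observed value, but its sign is wrong. The sign follows from the dominance of the top quark in $\Delta_Q$ and from $6g_s^2>g_e^2$, so it is insensitive to the precise inputs. A physical $Z$ therefore requires polarized $W$ bosons in the medium.

Equations (3.8) and (3.9) also give

$$
M_W^2-M_Z^2\cos^2\theta_w=g_w^2\,(2V_3-V_+-V_-), \tag{3.15}
$$

where $\tan\theta_w=g_e/g_w$. The usual mass ratio holds exactly when $V_++V_-=2V_3$.

### 3.3 The complete spectrum

Prescribe all fermion mass matrices, together with $M_W$, $M_Z$ and a massless photon and gluon. Section 3.1 expresses $X$ in terms of the six boson weights. These weights must then satisfy the six equations (3.7)–(3.9).

Three combinations are already solved. Equation (3.13) fixes $\zeta$, equations (3.11) and (3.12) fix $\eta$, and equation (3.15) fixes $2V_3-V_+-V_-$.

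The other three combinations are the traces of $M^2$ over the three factors of the gauge group:

$$
T_s=8M_G^2,\qquad T_w=M_+^2+M_-^2+M_{33}^2,\qquad T_e=M_{BB}^2.
$$

Write $(V_s,V_w,V_e)=(V_G,V_W,V_B)$ and $(k_s,k_w,k_e)=(24g_s^2,6g_w^2,0)$. Let $\mathrm{Tr}_R$ run over all $n_R$ states of a multiplet. Equations (3.7)–(3.9), (3.2) and (3.3) give

$$
T_i=2\sum_Rc_{Ri}\,\mathrm{Tr}_RX+2k_iV_i,\qquad
\mathrm{Tr}_R\,m^2=2C_R\,\mathrm{Tr}_RX+2n_R\phi_R.
$$

Eliminating $X$, we obtain

$$
\sum_jG_{ij}V_j=\frac12\Big[\sum_R\frac{c_{Ri}}{C_R}\,\mathrm{Tr}_R\,m^2-T_i\Big],\qquad
G_{ij}=\sum_R\frac{n_Rc_{Ri}c_{Rj}}{C_R}-k_i\delta_{ij}. \tag{3.16}
$$

For the couplings above,

$$
G\simeq\begin{pmatrix}30.038&4.8016&0.6277\\4.8016&-0.0265&0.1695\\0.6277&0.1695&0.3824\end{pmatrix},\qquad \det G\simeq-8.95\ne0. \tag{3.17}
$$

Hence **every prescribed spectrum corresponds to exactly one set of weights.** By section 2.3, a single beam with these weights puts every fermion and transverse gauge boson on its mass shell at all momenta. By (2.5) and (2.9), any other medium with the same mass matrices has the same weights.

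For the observed spectrum, with equal masses for the two chiralities of each charged fermion, the right side of (3.16) is approximately $(81936,-3658,296)\ \mathrm{GeV}^2$. The solution, in units of $10^3\ \mathrm{GeV}^2$, is

$$
\begin{gathered}
V_G\simeq-0.38,\qquad V_+\simeq14.8,\qquad V_-\simeq26.1,\\
V_3\simeq20.4,\qquad V_B\simeq-7.7,\qquad \eta\simeq6.7.
\end{gathered} \tag{3.18}
$$

The matrices $X$ follow from (3.2)–(3.4). The three left-handed neutrinos can be given any masses and any mixing matrix, without right-handed partners. Their mass term is the one postulated in [8], here generated by the electroweak interaction with the beam.

## 4 Conclusions

We have solved the model of Quimbay and Morales at one loop for general homogeneous neutral media of hard quanta. Relativistic fermion dispersion relations require each mass eigenstate to see a single lightlike beam. One such beam, with uniquely determined weights, reproduces the masses and mixings of all fermions, the transverse $W$ and $Z$, and a massless photon and gluon. The original isotropic medium gives neither relativistic mass shells nor massless gluons.

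This construction has as many weights as mass parameters, so it is not a prediction. The predictive statement is the sum rule (3.13). For unpolarized media it determines $M_Z^2$ from the fermion masses and the couplings, and the result is negative.

The construction is also not a viable substitute for the Higgs mechanism. It needs negative occupation numbers, by (3.5) and (3.6). Its amplitudes depend on the beam direction, although its mass shells do not. By (2.9), no medium of this class has a massive longitudinal $W$, whereas about 69% of the $W$ bosons from top decay are longitudinal [14].

We have not studied collisions, higher loops or the stability of the beam, and we have proved the converse (2.11) only for fermions. Within the one-loop hard limit, the obstructions above are independent of the distribution functions. Removing them requires a further ingredient, such as a condensate.
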